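\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.17in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fR}{\mathfrak R}
\newcommand{\eps}{\varepsilon}
\newcommand{\topic}[1]{\medskip\noindent$\bullet$ {\bf #1}}

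\title[A short proof of the four-moment Poisson bound]
{A short proof of the four-moment bound for Poisson approximation
on Poisson and Rademacher chaoses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Zheng recently bounded the total-variation distance between a Poisson law
and an integer-valued Poisson or Rademacher functional in terms of four
moments of its dominant chaos. We give a short proof of this theorem, with
the same leading constants and a smaller remainder. The Chen--Stein test
function is evaluated at the integer-valued functional, but it is multiplied
by the increment of the dominant chaos alone. An inequality between an
integer and a real number connects the two, and the other chaoses then cost
one application of the Cauchy--Schwarz inequality. No carr\'e du champ,
approximate regression or $L^4$ perturbation estimate is needed. The proof
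also allows perturbations with infinite chaos expansions and only two
moments.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N$ be a Poisson random variable with mean $\theta$, and let
$F=N-\theta$. Then
\[
 F^2-F-\theta
\]
is the second Charlier polynomial in $N$. So $F$ lies in the first Poisson
chaos, while $F^2-F-\theta$ lies in the second and has variance $2\theta^2$.
Zheng \cite{Zhe26} proved an approximate converse in every chaos order: if a
chaos variable $F$ has nearly the first four moments of $N-\theta$, and
$X=\theta+F+B$ takes nonnegative integer values for a small $B$ of lower
order, then $X$ is nearly Poisson. (On Rademacher space the influences of $F$
must also be small.) The moment hypothesis concerns $F$ and the integrality
hypothesis concerns $X$. The proof in \cite{Zhe26} carries each estimate from
$F$ over to $X$, which suggests a question.

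\medskip
{\bf Question ($\bigstar$):} Can the moments of $F$ and the integrality of
$X$ be used together, with no perturbation analysis?
\medskip

We show that they can. Section~\ref{SEC_11} recalls earlier work,
Section~\ref{SEC_12} states the results, and Section~\ref{SEC_13} explains
the idea.

\subsection{Fourth moment phenomena and Poisson approximation}
\label{SEC_11}\mbox{}

\topic{Normal approximation.}
The fourth moment theorem on Wiener chaos is due to Nualart and Peccati
\cite{NP05}, and was made quantitative by Nourdin and Peccati \cite{NP09}.
Ledoux \cite{Led12} and Azmoodeh, Campese and Poly \cite{ACP14} derived it
from the spectral decomposition of the square of an eigenfunction. D\"obler
and Peccati \cite{DP18} brought this method to Poisson space. D\"obler and
Krokowski \cite{DK19} brought it to Rademacher space, where an influence term
is necessary. Proofs by exchangeable pairs were given in \cite{DVZ18} and
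\cite{Zhe19}.

\topic{Poisson approximation.}
The Chen--Stein method \cite{Chen75,BHJ92} was combined with exchangeable
pairs in \cite{CDM05}, and with Malliavin calculus in
\cite{Pec12,PT15,Kro17}. The four-moment bound considered here is the main
theorem of \cite{Zhe26}, and we know of no other proof of it. Gamma limits
behave differently; see \cite{MZ26}.

\topic{Notations.}
We write $\N_0=\N\cup\{0\}$, $m_k(F)=\E[F^k]$, and $\|\cdot\|_p$ for the norm
of $L^p(\PP)$. The variable $P_\theta$ is Poisson with mean $\theta>0$, and
$c_\theta=(1-e^{-\theta})/\theta$. For $\N_0$-valued variables,
$\dTV(X,Y)=\sup_{A\subseteq\N_0}|\PP(X\in A)-\PP(Y\in A)|$. Finally,
$\Delta h(k)=h(k+1)-h(k)$.

\subsection{The dominant-chaos bound in the two settings}
\label{SEC_12}

A \emph{functional} is a measurable function of a noise $\omega$ of one of
the following two kinds.

In the \emph{Poisson setting}, $\omega$ is a Poisson random measure on a
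$\sigma$-finite measure space $(\cZ,\mu)$, and $I_k(f)$ is the multiple
Wiener--It\^o integral of a symmetric kernel $f\in L^2(\mu^k)$.

In the \emph{Rademacher setting}, $\omega$ is a sequence of independent,
nondegenerate $\{-1,1\}$-valued variables, not necessarily symmetric or
identically distributed. Let $Y_1,Y_2,\dots$ be their standardizations and
let $\mu$ be counting measure on $\cZ=\N$. For symmetric $f\in L^2(\mu^k)$
vanishing on diagonals, put
$I_k(f)=\sum f(i_1,\dots,i_k)Y_{i_1}\cdots Y_{i_k}$. The maximal influence of
$F=I_r(f)$ is
\[
 \cM(F)=\sup_i\Inf_i(f),\qquad
 \Inf_i(f)=\sum_{i_2,\dots,i_r}f(i,i_2,\dots,i_r)^2 .
\]

In both settings the variables $I_k(f)$ form the $k$-th chaos $\cC_k$, and
$\|I_k(f)\|_2^2=k!\|f\|^2$. The square-integrable functionals are the
orthogonal sum of $\cC_0=\R,\cC_1,\cC_2,\dots$, and $J_k$ is the projection
onto $\cC_k$. For $r\in\N$ and $F\in\cC_r\cap L^4(\PP)$, define the
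\emph{moment defect}
\begin{equation}\label{def_D}
 \fD(F)=m_4(F)-3m_2(F)^2-2m_3(F)+m_2(F),
\end{equation}
and put $\fd(F)=|\fD(F)|+\rho(F)$, where
\[
 (\rho(F),b)=
 \begin{cases}
  \big(0,\frac43\big)&\text{in the Poisson setting},\\[1mm]
  \big((2r)!\binom{2r}{r}m_2(F)\cM(F),\,2\big)
   &\text{in the Rademacher setting}.
 \end{cases}
\]
In the Poisson setting $\fd(F)=\fD(F)\geq0$, by Lemma~\ref{lem_square}. The
leading term of all our bounds is
\[
 \Phi_\theta(F)=|m_2(F)-\theta|+\frac{2r-1}{2r}\sqrt{\fd(F)}
 +\frac23\sqrt{m_2(F)\fd(F)}+b\,\fd(F).
\]
The theorem we reprove is \cite[Theorem~1.1]{Zhe26}. Here and below, the
noise may depend on $n$.

\begin{theorem}[\textsf{Zheng's dominant-chaos theorem}]\label{thm_Z}
In either setting, fix $r\in\N$ and $\lambda>0$. Let $\theta_n>0$,
$F_n\in\cC_r\cap L^4(\PP)$, and $B_n=\sum_{j=1}^{r-1}B_{n,j}$ with
$B_{n,j}\in\cC_j\cap L^4(\PP)$. Assume that $X_n=\theta_n+F_n+B_n\in\N_0$
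almost surely, and put $\eps_n=\sum_{j=1}^{r-1}\|B_{n,j}\|_4$. Then
\begin{equation}\label{Z_bdd}
 \dTV(X_n,P_{\theta_n})\leq
 c_{\theta_n}\Phi_{\theta_n}(F_n)+\fR_{\theta_n}(F_n,\eps_n),
\end{equation}
where
\[
 \fR_\theta(F,\eps)=c_\theta\Big[2\|F\|_4\eps+\eps^2+\frac\eps2
 +14\big(1+\|F\|_4+\eps\big)^3\eps\Big]+\Big(1+\frac{c_\theta}2\Big)\eps .
\]
If moreover $(\theta_n,m_2(F_n),\fd(F_n),\eps_n)\to(\lambda,\lambda,0,0)$,
then $\dTV(X_n,P_\lambda)\to0$, the first four moments of $X_n$ tend to those
of $P_\lambda$, and $(X_n^4)$ is uniformly integrable. In the Rademacher
setting, when $m_2(F_n)\to\lambda$, one has $\fd(F_n)\to0$ if and only if
$\fD(F_n)\to0$ and $\cM(F_n)\to0$.
\end{theorem}

For $\eps_n=0$ the remainder vanishes, and \eqref{Z_bdd} becomes the
pure-chaos bound of \cite[Corollaries~3.6 and~3.7]{Zhe26}. Our argument gives
the following stronger estimate, in which $B$ may have components of every
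order and need not have a fourth moment.

\begin{theorem}[\textsf{Perturbations of finite energy}]\label{thm_main}
In either setting, let $r\in\N$, $\theta>0$ and $F\in\cC_r\cap L^4(\PP)$. Let
$X$ be a square-integrable $\N_0$-valued functional, put $B=X-\theta-F$, and
assume that $\beta^2=\sum_{k\geq1}\frac kr\|J_kB\|_2^2$ is finite. Then
\begin{equation}\label{main_bdd}
 \dTV(X,P_\theta)\leq
 c_\theta\big[\Phi_\theta(F)+5\beta\|F\|_2\big]+\|B\|_1 .
\end{equation}
\end{theorem}

The four-moment criteria \cite[Theorems~1.2 and~1.4]{Zhe26} follow.

\begin{corollary}[\textsf{Four-moment criteria}]\label{cor_FMC}
Fix $r\in\N$ and $\lambda>0$. Let $F_n\in\cC_r\cap L^4(\PP)$ and
$\theta_n\in\R$ satisfy $X_n=\theta_n+F_n\in\N_0$ almost surely. In the
Rademacher setting, assume also that $\cM(F_n)\to0$. The following are
equivalent:

{\rm(i)} $\E[X_n^k]\to\E[P_\lambda^k]$ for $k=1,2,3,4$;

{\rm(ii)} $(\theta_n,m_2(F_n),\fD(F_n))\to(\lambda,\lambda,0)$;

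{\rm(iii)} $\dTV(X_n,P_\lambda)\to0$ and $(X_n^4)$ is uniformly integrable.
\end{corollary}

\subsection{One pair, two increments}
\label{SEC_13}

Resample a small part of the noise. This produces two increments,
$D=X'-X$ and $U=F'-F$. The first is an integer. The second satisfies an exact
linear regression, and its moments are governed by $\fD(F)$.

The proof in \cite{Zhe26} is built on $D$. It uses a Chen--Stein bound with a
regression remainder, infinitesimal cross-regression formulas, $L^4$ bounds
for the carr\'e du champ, and a continuity estimate for a quartic functional
of $F+B$ \cite[Lemma~2.3, Sections~2.3--2.4 and Lemma~3.8]{Zhe26}. We build
on $U$ and need none of these. The obstacle is that $U$ is not an integer, so
$U^4-U^2$ can be negative and does not by itself exclude large jumps. It is
removed by the inequality
\begin{equation}\label{key}
 (|d|-1)_+\leq\frac{|u|^3-|u|}{6}+2|d-u|,\qquad d\in\Z,\ u\in\R .
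\end{equation}
After multiplication by $|u|$, it bounds the contribution of the non-unit
jumps of $X$ by $\frac16\E[U^4-U^2]+2\E|U(B'-B)|$. The first term involves
only $F$, and the second is handled by Cauchy--Schwarz.

Several ingredients are borrowed. The resampling is that of
\cite{DVZ18,Zhe19}. From \cite{Zhe26} we take the orthogonal splitting of the
moment defect, the polynomial $u^4-u^2$, and a telescoping sum. The
computations of kernels in Lemma~\ref{lem_square} go back to
\cite{NP05,DP18,DK19}; we include them for completeness. Multiplying the test
function by something other than the increment of the approximated variable
is a familiar device in normal approximation \cite{CR10,Dob20}. What is new
here is its combination with \eqref{key} in Lemma~\ref{lem_pair}.

\topic{Organization of the paper.}
Section~\ref{SEC2} recalls the Chen--Stein equation and Mehler's formula, and
decomposes $F^2$. Section~\ref{SEC3} proves the three results above.
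Section~\ref{SEC4}, which is not needed for them, shows that an approximate
integrality condition is enough.

\section{Preliminaries}
\label{SEC2}

\subsection{The Chen--Stein equation}

By \cite[Lemma~1.1.1]{BHJ92}, for every $\theta>0$ and $A\subseteq\N_0$ there
is a function $h:\N_0\to\R$ such that, for all $k\in\N_0$,
\begin{equation}\label{stein}
 \theta h(k+1)-kh(k)=\ind_A(k)-\PP(P_\theta\in A),\qquad
 |h(k)|\leq1,\qquad |\Delta h(k)|\leq c_\theta .
\end{equation}
(The value $h(0)$ does not enter the equation, and we may take $h(0)=h(1)$.)

\subsection{Resampling the noise}
\label{SEC_22}

Fix $t>0$. In the Poisson setting, where we may assume that $\omega$ is a
proper point process, form $\omega'$ by keeping each point independently with
probability $e^{-t}$ and adding an independent Poisson process of intensity
$(1-e^{-t})\mu$. In the Rademacher setting, redraw each coordinate
independently with probability $1-e^{-t}$. The pair $(\omega,\omega')$ is
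exchangeable. Writing $G'=G(\omega')$, Mehler's formula states that
$\E[G'\mid\omega]=\sum_ke^{-kt}J_kG$ for every square-integrable functional
$G$. See \cite[Section~20.1]{LP18} and \cite[Section~3.1]{DVZ18} for the
Poisson setting. In the Rademacher setting it suffices to check the formula
on the products $Y_{i_1}\cdots Y_{i_k}$, where it is immediate.

Put $a=1-e^{-rt}$ and $\ell_k=(1-e^{-kt})/a$. Since
$\|G'-G\|_2^2=-2\E[G(G'-G)]$, we have
\begin{equation}\label{mehler}
 \E[G'-G\mid\omega]=-a\sum_k\ell_kJ_kG,\qquad
 \|G'-G\|_2^2=2a\sum_k\ell_k\|J_kG\|_2^2 .
\end{equation}
The weights $\ell_k$ increase with $k$, and
\begin{equation}\label{weights}
 \ell_0=0,\qquad \ell_1\geq1/r,\qquad \ell_r=1,\qquad \ell_{2r}=2-a .
\end{equation}

\subsection{The square of a chaos variable}

In the Poisson setting, let $D_zG=G(\omega+\delta_z)-G(\omega)$. Given points
$z_1,\dots,z_k$ and $S\subseteq[k]=\{1,\dots,k\}$, write $z_S=(z_i)_{i\in S}$
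and $D_S=\prod_{i\in S}D_{z_i}$. We use two standard facts
(\cite[Theorem~18.10]{LP18}, \cite[Section~2]{DP18}). The $k$-th kernel of a
square-integrable functional $G$ is $\E[D_{[k]}G]/k!$. Also, $D_SI_r(f)$
equals $r!f(z_S)$ if $|S|=r$ and vanishes if $|S|>r$.

When $F$ is fixed, we drop it from $m_k$, $\fD$, $\rho$, $\fd$ and $\cM$.

\begin{lemma}\label{lem_square}
In either setting, let $F\in\cC_r\cap L^4(\PP)$. Then
\begin{equation}\label{split}
 F^2=m_2+F+Z+T,\qquad Z\in\cC_1\oplus\dots\oplus\cC_{2r-1},\quad
 T\in\cC_{2r},
\end{equation}
and
\begin{equation}\label{Z_small}
 \|Z\|_2^2\leq\fD+\rho\leq\fd,\qquad
 |m_3-m_2|=|\E[FZ]|\leq\sqrt{m_2\fd}.
\end{equation}
\end{lemma}

\begin{proof}
Write $F=I_r(f)$, and let
$g=\binom{2r}{r}^{-1}\sum_{S\subset[2r],\,|S|=r}f(z_S)f(z_{S^c})$ be the
symmetrization of $f\otimes f$.

In the Poisson setting, the product rule gives
$D_{[k]}(F^2)=\sum_{S\cup S'=[k]}D_SF\,D_{S'}F$. This vanishes for $k>2r$ and
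equals $(2r)!\,g$ for $k=2r$. So \eqref{split} holds with $T=I_{2r}(g)$.

In the Rademacher setting, the bounded variables $Y_K=\prod_{i\in K}Y_i$,
with $K\subset\N$ finite, form an orthonormal basis, and
$F=r!\sum_{|S|=r}f(S)Y_S$. If $|S|=|S'|=r$ and $|K|\geq2r$, then
$\E[Y_SY_{S'}Y_K]$ is $1$ when $K=S\cup S'$ and $0$ otherwise. So
\eqref{split} holds with $T=I_{2r}(g\ind_{\Lambda^c})$, where $\Lambda$ is
the set of tuples with a repeated entry.

In both settings,
\[
 (2r)!\|g\|^2=(2r)!\langle f\otimes f,g\rangle
 =(r!)^2\sum_{|S|=r}\int (f\otimes f)(z)\,f(z_S)f(z_{S^c})\,d\mu^{2r}(z).
\]
Each integral has the form
$\iint\big(\int f(x,y)f(x,y')\,dx\big)^2dy\,dy'$ with $x=z_{S\cap[r]}$, so it
is nonnegative. Those for $S=[r]$ and $S=[r]^c$ equal $\|f\|^4$. Hence
$(2r)!\|g\|^2\geq2m_2^2$. In the Rademacher setting, symmetrization does not
increase norms, and on the support of $f\otimes f$ a repetition involves one
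argument from each factor. Therefore
\[
 \|g\ind_\Lambda\|^2\leq\|(f\otimes f)\ind_\Lambda\|^2
 \leq r^2\sum_i\Inf_i(f)^2\leq\frac{r^2}{r!}\,m_2\cM
 \leq\binom{2r}{r}m_2\cM .
\]
Thus $\|T\|_2^2\geq2m_2^2-\rho$ in both settings. The first part of
\eqref{Z_small} now follows from
\[
 \|Z\|_2^2+\|T\|_2^2=\E\big[(F^2-F-m_2)^2\big]=\fD+2m_2^2 .
\]
Multiplying \eqref{split} by $F$ and taking expectations gives
$m_3-m_2=\E[FZ]$, and Cauchy--Schwarz gives the second part.
\end{proof}

\section{A unified proof}
\label{SEC3}

\subsection{An inequality for exchangeable pairs}

\begin{lemma}\label{lem_pair}
Let $(X,F)$ and $(X',F')$ form an exchangeable pair of random vectors in
$\N_0\times\R$, with $X\in L^2(\PP)$ and $F\in L^4(\PP)$. Put $D=X'-X$ and
$U=F'-F$. If $h:\N_0\to\R$ is bounded and $|\Delta h|\leq c$, then
\[
 \big|\E\big[2Uh(X)+(U^2+U)\Delta h(X)\big]\big|
 \leq c\,\E\Big[\frac{U^4-U^2}{3}+5|U|\,|D-U|\Big].
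\]
\end{lemma}

\begin{proof}
We first prove \eqref{key}. Let $\psi(x)=(x^3-x)/6$ for $0\leq x\leq2$ and
$\psi(x)=x-1$ for $x\geq2$. This function is $2$-Lipschitz, is at most
$(x^3-x)/6$, and equals $(x-1)_+$ on $\N_0$. So \eqref{key} follows from
$\psi(|d|)\leq\psi(|u|)+2|d-u|$.

Put $\bar h=h+\frac12\Delta h$, $\alpha=\bar h(X')-\bar h(X)$ and
$\gamma=\frac12(\Delta h(X)+\Delta h(X'))$. By exchangeability, the
expectation on the left of the lemma is
\[
 \E\big[2U\bar h(X)+U^2\Delta h(X)\big]=\E\big[U(U\gamma-\alpha)\big].
\]
If $D\geq1$, then $\alpha=\gamma+\sum_{X<k<X'}\Delta h(k)$, and so
$|D\gamma-\alpha|\leq2c(|D|-1)_+$. The same bound holds for $D\leq-1$ by
symmetry, and trivially for $D=0$. With \eqref{key}, we get
\[
 |U\gamma-\alpha|\leq c|D-U|+2c(|D|-1)_+
 \leq c\Big(\frac{|U|^3-|U|}{3}+5|D-U|\Big).
\]
Multiply by $|U|$ and take expectations.
\end{proof}

\subsection{The total-variation bound}

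\begin{proof}[Proof of Theorem~\ref{thm_main}]
Fix $t>0$, resample as in Section~\ref{SEC_22}, and put $U=F'-F$. Apply
\eqref{mehler} to $F$ and $F^2$. Since $U^2=(F'^2-F^2)-2FU$, the
decomposition \eqref{split} and the values \eqref{weights} give
\begin{equation}\label{cond}
 \E[U\mid\omega]=-aF,\qquad
 \E[U^2\mid\omega]=a\sum_k(2-\ell_k)J_k(F^2)=a(2m_2+F+V+aT),
\end{equation}
where $V=\sum_{k=1}^{2r-1}(2-\ell_k)J_kZ$. The coefficients in $V$ lie in
$[0,2-\frac1r]$, and the $r$-th equals $1$. By \eqref{Z_small},
\begin{equation}\label{V_bdd}
 \|V\|_2\leq\frac{2r-1}{r}\sqrt{\fd},\qquad
 \E[F^2V]=\E[FZ]+\E[ZV]\leq m_3-m_2+2(\fD+\rho).
\end{equation}
Next, $\E[U^4]=\E[4F^3U+6F^2U^2]$, because by exchangeability both sides
equal $2m_4-8\E[F^3F']+6\E[F^2F'^2]$. Inserting \eqref{cond}, and using
\eqref{def_D}, \eqref{V_bdd} and \eqref{Z_small}, we find
\begin{align}
 \frac{\E[U^4-U^2]}{6a}
 &=-\frac23m_4+\E\Big[\Big(F^2-\frac16\Big)(2m_2+F+V+aT)\Big]\notag\\
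 &=-\frac23\fD-\frac13(m_3-m_2)+\E[F^2V]+a\|T\|_2^2\notag\\
 &\leq\frac23\sqrt{m_2\fd}+b\,\fd+a\|T\|_2^2 ,\label{jump}
\end{align}
since $\frac43\fD+2\rho\leq b\,\fd$ in both settings.

Now let $h$ be as in \eqref{stein}. As $X=\theta+F+B$, we have, by
\eqref{cond},
\begin{align*}
 \PP(X\in A)-\PP(P_\theta\in A)
 &=\E\big[\theta\Delta h(X)-Fh(X)-Bh(X)\big]\\
 &=\frac1{2a}\E\big[2Uh(X)+(U^2+U)\Delta h(X)\big]\\
 &\qquad+\E\Big[\Big(\theta-m_2-\frac{V+aT}{2}\Big)\Delta h(X)\Big]
  -\E[Bh(X)].
\end{align*}
We bound the first term by Lemma~\ref{lem_pair} and \eqref{jump}. Here
$D-U=B'-B$, so Cauchy--Schwarz and \eqref{mehler} give
\[
 \E\big[|U|\,|D-U|\big]\leq2a\beta_t\|F\|_2,\qquad
 \beta_t^2:=\sum_k\ell_k\|J_kB\|_2^2 .
\]
We bound the other two terms by \eqref{stein} and \eqref{V_bdd}. Taking the
supremum over $A$ yields
\begin{equation}\label{finite_t}
 \dTV(X,P_\theta)\leq c_\theta\Big[\Phi_\theta(F)+5\beta_t\|F\|_2
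 +a\Big(\frac12\|T\|_2+\|T\|_2^2\Big)\Big]+\|B\|_1 .
\end{equation}
Finally $\beta_t^2\leq(rt/a)\beta^2$, because $1-e^{-kt}\leq kt$. As
$t\downarrow0$ we have $a\to0$ and $rt/a\to1$, which proves \eqref{main_bdd}.
\end{proof}

\subsection{The dominant-chaos theorem and the four-moment criteria}

\begin{proof}[Proof of Theorem~\ref{thm_Z}]
Since $B_n$ has only components of order less than $r$, both $\beta$ and
$\|B_n\|_1$ are at most $\|B_n\|_2\leq\eps_n$. The remainder in
\eqref{main_bdd} is therefore at most
$(1+5c_{\theta_n}\|F_n\|_2)\eps_n\leq\fR_{\theta_n}(F_n,\eps_n)$. This proves
\eqref{Z_bdd}.

If $(m_2(F_n),\fd(F_n))\to(\lambda,0)$, then \eqref{Z_small} and
\eqref{def_D} give
\begin{equation}\label{moments}
 m_3(F_n)\to\lambda,\qquad m_4(F_n)\to3\lambda^2+\lambda .
\end{equation}
These are the third and fourth central moments of $P_\lambda$. Suppose also
that $\theta_n\to\lambda$ and $\eps_n\to0$. The right side of \eqref{Z_bdd}
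then tends to zero, and so does
$\dTV(P_{\theta_n},P_\lambda)\leq|\theta_n-\lambda|$. Hence
$\dTV(X_n,P_\lambda)\to0$. As $\|B_n\|_4\to0$, the first four moments of
$X_n$ have the same limits as those of $\theta_n+F_n$, namely the moments of
$P_\lambda$. Thus the nonnegative variables $X_n^4$ converge in law to
$P_\lambda^4$ together with their means, so they are uniformly integrable
\cite[Theorem~3.6]{Bil99}. The last assertion of the theorem is immediate
from the definition of $\fd$, as $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_FMC}]
The quantities in (ii) are polynomials in the first four moments of $X_n$,
and they equal $(\lambda,\lambda,0)$ for $P_\lambda$. So (i) implies (ii).
Under (ii), $\fd(F_n)\to0$ and $\theta_n>0$ for large $n$, and
Theorem~\ref{thm_Z} with $B_n=0$ gives (iii). Convergence in law and uniform
integrability give (i).
\end{proof}

\section{A further consequence}
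\label{SEC4}

Keeping $t$ positive in \eqref{finite_t} removes every assumption on the
chaos expansion of the perturbation.

\begin{corollary}[\textsf{Approximate integrality suffices}]\label{cor_approx}
In either setting, fix $r\in\N$ and $\lambda>0$, and let
$F_n\in\cC_r\cap L^4(\PP)$ satisfy $(m_2(F_n),\fd(F_n))\to(\lambda,0)$.

{\rm(i)} If $X_n$ are $\N_0$-valued functionals with
$\|X_n-\lambda-F_n\|_2\to0$, then $\dTV(X_n,P_\lambda)\to0$.

{\rm(ii)} $\lambda+F_n\to P_\lambda$ in law if and only if
$\dist(\lambda+F_n,\N_0)\to0$ in probability.
\end{corollary}

\begin{proof}
(i) The proof of \eqref{finite_t} did not use $\beta<\infty$. Apply that
bound with $\theta=\lambda$, noting that $\beta_t^2\leq\|B\|_2^2/a$ and
$\|T\|_2^2\leq m_4$. By \eqref{moments},
$\limsup_n\dTV(X_n,P_\lambda)\leq C_\lambda a$ for each fixed $t>0$, with
$C_\lambda$ depending only on $\lambda$. Let $t\downarrow0$.

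(ii) Necessity follows from the continuous mapping theorem. For sufficiency,
let $X_n$ be the point of $\N_0$ nearest to $\lambda+F_n$, taking the smaller
one in case of a tie. Then $|X_n-\lambda-F_n|\leq|\lambda+F_n|$, which is
bounded in $L^4(\PP)$ by \eqref{moments}. So $X_n-\lambda-F_n$ tends to zero
in $L^2(\PP)$, and (i) gives the conclusion.
\end{proof}

For instance, the rare-cell Charlier sums of \cite[Section~4.3]{Zhe26} are
$L^2$-close to centered counts but need not lie on a shifted lattice. They
are covered by Corollary~\ref{cor_approx}.

\begin{thebibliography}{DVZ18}

\bibitem[ACP14]{ACP14}
E.~Azmoodeh, S.~Campese and G.~Poly,
\emph{Fourth moment theorems for Markov diffusion generators},
J. Funct. Anal. \textbf{266} (2014), 2341--2359.

\bibitem[BHJ92]{BHJ92}
A.~D. Barbour, L.~Holst and S.~Janson,
\emph{Poisson Approximation}, Oxford University Press, 1992.

\bibitem[Bil99]{Bil99}
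P.~Billingsley,
\emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem[CDM05]{CDM05}
S.~Chatterjee, P.~Diaconis and E.~Meckes,
\emph{Exchangeable pairs and Poisson approximation},
Probab. Surv. \textbf{2} (2005), 64--106.

\bibitem[Che75]{Chen75}
L.~H.~Y. Chen,
\emph{Poisson approximation for dependent trials},
Ann. Probab. \textbf{3} (1975), 534--545.

\bibitem[CR10]{CR10}
L.~H.~Y. Chen and A.~R\"ollin,
\emph{Stein couplings for normal approximation}, arXiv:1003.6039.

\bibitem[D\"ob20]{Dob20}
C.~D\"obler,
\emph{Normal approximation via non-linear exchangeable pairs},
arXiv:2008.02272.

\bibitem[DK19]{DK19}
C.~D\"obler and K.~Krokowski,
\emph{On the fourth moment condition for Rademacher chaos},
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{55} (2019), 61--97.

\bibitem[DP18]{DP18}
C.~D\"obler and G.~Peccati,
\emph{The fourth moment theorem on the Poisson space},
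Ann. Probab. \textbf{46} (2018), 1878--1916.

\bibitem[DVZ18]{DVZ18}
C.~D\"obler, A.~Vidotto and G.~Zheng,
\emph{Fourth moment theorems on the Poisson space in any dimension},
Electron. J. Probab. \textbf{23} (2018), no.~36.

\bibitem[Kro17]{Kro17}
K.~Krokowski,
\emph{Poisson approximation of Rademacher functionals by the Chen--Stein
method and Malliavin calculus},
Commun. Stoch. Anal. \textbf{11} (2017), 195--222.

\bibitem[LP18]{LP18}
G.~Last and M.~Penrose,
\emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem[Led12]{Led12}
M.~Ledoux,
\emph{Chaos of a Markov operator and the fourth moment condition},
Ann. Probab. \textbf{40} (2012), 2439--2459.

\bibitem[MZ26]{MZ26}
D.~Milesis and G.~Zheng,
\emph{Gamma approximation and Poisson--Gaussian invariance principle on
Poisson chaos}, arXiv:2609.02136.

\bibitem[NP09]{NP09}
I.~Nourdin and G.~Peccati,
\emph{Stein's method on Wiener chaos},
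Probab. Theory Related Fields \textbf{145} (2009), 75--118.

\bibitem[NP05]{NP05}
D.~Nualart and G.~Peccati,
\emph{Central limit theorems for sequences of multiple stochastic integrals},
Ann. Probab. \textbf{33} (2005), 177--193.

\bibitem[Pec12]{Pec12}
G.~Peccati,
\emph{The Chen--Stein method for Poisson functionals}, arXiv:1112.5051.

\bibitem[PT15]{PT15}
N.~Privault and G.~L. Torrisi,
\emph{The Stein and Chen--Stein methods for functionals of non-symmetric
Bernoulli processes},
ALEA Lat. Am. J. Probab. Math. Stat. \textbf{12} (2015), 309--356.

\bibitem[Zhe19]{Zhe19}
G.~Zheng,
\emph{A Peccati--Tudor type theorem for Rademacher chaoses},
ESAIM Probab. Stat. \textbf{23} (2019), 874--892.

\bibitem[Zhe26]{Zhe26}
G.~Zheng,
\emph{Four-moment criteria for Poisson convergence on Poisson and Rademacher
chaoses}, arXiv:2608.12451.

\end{thebibliography}

\end{document}
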